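\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Ntrl}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\girth}{girth}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Embedding operator algebras into uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which von Neumann algebras embed into the uniform Roe algebra of a countable uniformly locally finite coarse space: they are exactly the countable products of matrix algebras. In particular, Ozawa's non-embedding theorem for $\prod_nM_n(\Cplx)$ fails once metrisability is dropped. The proof rests on a way of approximating all matrices of a given size by sparse matrices, with bounds independent of the size. As applications, we construct a single graph of bounded degree, and a single finitely generated group, whose uniform Roe algebras contain every separable quasidiagonal $C^*$-algebra, and hence every separable operator space.
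\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the embedding problem for uniform Roe algebras, which was studied for metric spaces by Baudier, Braga, Farah, Vignati and Willett \cite{BBFVW} and by Ozawa \cite{Ozawa}.

Let $X$ be a uniformly locally finite metric space, for example a connected graph of bounded degree. Its uniform Roe algebra $C^*_u(X)$ is the norm closure of the bounded operators on $\ell_2(X)$ whose matrices vanish outside a bounded neighbourhood of the diagonal. It is proved in \cite{BBFVW} that a von Neumann algebra which embeds into $C^*_u(X)$ is a product of matrix algebras. Ozawa then showed that the sizes of the matrices must be bounded. That is,
\begin{equation}\label{product}
    \prod_{n\geq1}M_n(\Cplx)
\end{equation}
never embeds into $C^*_u(X)$, although it does embed into the larger algebra of quasi-local operators on a sequence of expanders \cite[Theorems A and B]{Ozawa}.

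Uniform Roe algebras are defined more generally for uniformly locally finite coarse spaces \cite{Roe}, and the two papers above do not cover this case. On a countable set there is a largest such algebra, studied by Manuilov \cite{Manuilov}. It is the closure of the bounded matrices having a uniformly bounded number of nonzero entries in each row and column. The general embedding problem therefore asks which operator algebras can be represented by limits of sparse matrices.

We solve this problem for von Neumann algebras, and the answer differs from the metric one. The algebra \eqref{product} is a corner of a uniform Roe algebra (Theorem \ref{corner theorem}). Moreover, a von Neumann algebra embeds into the uniform Roe algebra of some countable uniformly locally finite coarse space if and only if it is a countable product of matrix algebras (Theorem \ref{classification}).

Behind this is a statement about finite matrices. For every $\varepsilon>0$ there is an integer $k$ such that, for every $d$, one can find an isometry $V:\Cplx^d\to\Cplx^N$ with the following property. For each contraction $T\in M_d(\Cplx)$ there is a matrix $S$, with at most $k$ nonzero entries in any row or column, such that
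\begin{equation*}
    \|VTV^*-S\|\leq\varepsilon.
\end{equation*}
Here $k$ does not depend on $d$, and $V$ does not depend on $T$.

The construction also gives new results for metric spaces. Familiar separable subalgebras of their uniform Roe algebras are the reduced group $C^*$-algebras and, by Kirchberg's embedding theorem \cite{KP}, the exact $C^*$-algebras. We construct one connected graph $Z$ of bounded degree such that every separable unital quasidiagonal $C^*$-algebra embeds unitally into $C^*_u(Z)$ (Theorem \ref{universal graph}). Thus $C^*_u(Z)$ contains a copy of every separable subalgebra of \eqref{product}, while by Ozawa's theorem it contains no copy of \eqref{product} itself. We also construct a finitely generated group $G$ such that $\ell_\infty(G)\rtimes_rG$ contains every separable quasidiagonal $C^*$-algebra (Theorem \ref{universal group}). Both algebras contain every separable operator space completely isometrically. We do not decide whether every separable $C^*$-algebra embeds into a uniform Roe algebra.

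The tools are classical. As in Ozawa's quasi-local embedding, we realise $\Cplx^d$ as a space of well spread functions on a much larger set. Our functions are the linear functions on a discretised Gaussian space. On them every matrix acts as a short linear combination of Markov operators, by a device familiar from estimates of the Rademacher and Gaussian projections \cite{Pisier}. We make a Markov operator sparse by placing a permutation between two expanders, as in the zig-zag product of Reingold, Vadhan and Wigderson \cite{RVW}. The passage to groups uses Osajda's small cancellation theorem \cite{Osajda}.

\section{Preliminaries}

\subsection{Notation}
We write $\Ntrl=\{0,1,2,\ldots\}$. Inner products are linear in the first variable. The bounded and the compact operators on a Hilbert space $H$ are denoted by $\Lc(H)$ and $\Kc(H)$. An \emph{embedding} is an injective $*$-homomorphism. It need not be unital or normal unless we say so. Graphs are simple, are identified with their vertex sets, and carry the path metric, in which different components are at infinite distance. A permutation of a set $X$ is identified with the corresponding unitary on $\ell_2(X)$.

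\subsection{Uniform Roe algebras}
Let $X$ be a countable set. A \emph{coarse structure} on $X$ is a family $\E$ of subsets of $X\times X$ which contains the diagonal and is closed under subsets, finite unions, inverses and compositions.

\begin{defi}
A subset of $X\times X$ is $k$-sparse if it has at most $k$ points in each row and in each column, and it is sparse if it is $k$-sparse for some $k$. A bounded operator on $\ell_2(X)$ is $k$-sparse, or sparse, if the support of its matrix is so. The norm closure of the sparse operators is denoted by $\Sc(X)$.
\end{defi}

A coarse structure $\E$ is \emph{uniformly locally finite} if all its members are sparse. Its uniform Roe algebra $C^*_u(X,\E)$ is the norm closure of the bounded operators whose supports belong to $\E$. Hence $C^*_u(X,\E)\subset\Sc(X)$, with equality when $\E$ consists of all sparse sets.

The \emph{propagation} of an operator $S$ on a graph is the supremum of the distances $d(x,y)$ over all pairs with $S(x,y)\neq0$. For a connected graph $X$ of bounded degree, $C^*_u(X)$ is the closure of the bounded operators of finite propagation. It contains the compact operators. If $X$ is a Cayley graph of a finitely generated group $G$, then $C^*_u(X)\cong\ell_\infty(G)\rtimes_rG$ (see \cite[Chapter 5]{BO}).

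By K\"onig's edge colouring theorem, if $X$ is finite then a $k$-sparse subset of $X\times X$ is covered by the graphs of $k$ permutations of $X$.

\subsection{Expanders}
For a finite regular graph $F$, let $A_F$ be the adjacency matrix divided by the degree, and let $E_F$ be the projection of $\ell_2(F)$ onto the constant functions. The non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS} give the following.

\begin{thm}\label{expanders}
There are constants $\lambda\in(0,1)$ and $c>0$, and a family $\mathcal{F}$ of finite $6$-regular graphs of unbounded size, such that
\begin{equation*}
    \|A_F-E_F\|\leq\lambda,\qquad\girth F\geq c\log|F|,\qquad F\in\mathcal{F}.
\end{equation*}
\end{thm}

We fix such a family. Since $A_FE_F=E_FA_F=E_F$, we have
\begin{equation}\label{expander powers}
    \|A_F^r-E_F\|\leq\lambda^r,\qquad r\geq1.
\end{equation}

\subsection{Second quantisation}\label{gaussian section}
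Let $\gamma$ be the standard complex Gaussian measure on $\Cplx^d$. The formula $(Lv)(z)=\langle v,z\rangle$ defines a linear isometry $L:\Cplx^d\to L_2(\gamma)$. For a contraction $T\in M_d(\Cplx)$, the Mehler operator $\Gamma(T)$ is given by
\begin{equation*}
    (\Gamma(T)f)(z)=\int f\bigl(T^*z+(1-T^*T)^{1/2}w\bigr)\,d\gamma(w).
\end{equation*}
It is a contraction on $L_2(\gamma)$ which preserves positivity, constants and integrals, and $\Gamma(T)L=LT$. We need the Wiener--It\^o decomposition (see \cite{Janson}).

\begin{thm}\label{chaos}
There is an orthogonal decomposition $L_2(\gamma)=\bigoplus_{p,q\geq0}H_{p,q}$ with $H_{1,0}=L(\Cplx^d)$, such that every $\Gamma(T)$ leaves every $H_{p,q}$ invariant and
\begin{equation*}
    \Gamma(\zeta T)|_{H_{p,q}}=\zeta^p\overline{\zeta}^{\,q}\,\Gamma(T)|_{H_{p,q}},\qquad\zeta\in\Cplx,\quad|\zeta|\leq1.
\end{equation*}
\end{thm}

Explicitly, put $e_{u,v}(z)=\exp(\langle u,z\rangle+\langle z,v\rangle-\langle u,v\rangle)$. Then $H_{p,q}$ is spanned by the coefficients of $s^p\overline{t}^{\,q}$ in the functions $e_{su,tv}$, and $\Gamma(T)e_{u,v}=e_{Tu,Tv}$.

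\subsection{Quasidiagonal and exact $C^*$-algebras}
A separable $C^*$-algebra $\A$ is \emph{quasidiagonal} if it can be faithfully represented on a space $H=\bigoplus_{n\geq1}\Cplx^{d_n}$ so that
\begin{equation}\label{qd}
    \A\subset\prod_{n\geq1}M_{d_n}(\Cplx)+\Kc(H).
\end{equation}
For the equivalence of this with the other usual definitions, see \cite[Chapters 7 and 16]{BO}. The first two statements below are due to Voiculescu \cite{V91,V76}, and the third to Kirchberg (see \cite{KP}).

\begin{thm}\label{classical}
Let $\A$ be a separable $C^*$-algebra.
\begin{enumerate}
\item\label{cone} The cone $C_0((0,1],\A)$ is quasidiagonal.
\item\label{wvn} Let $\A$ be unital, and let $\pi_1,\pi_2$ be faithful unital representations on separable Hilbert spaces whose ranges contain no nonzero compact operator. Then there is a unitary $U$ such that $U\pi_1(a)U^*-\pi_2(a)$ is compact for all $a\in\A$.
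\item\label{kirchberg} If $\A$ is unital and exact, then it embeds unitally into the Cuntz algebra $\Oc_2$.
\end{enumerate}
\end{thm}

\section{Main construction}

We replace an arbitrary contraction first by Markov operators, then by doubly stochastic matrices, and finally by sparse matrices. None of the error bounds depends on the dimension.

\begin{lem}\label{gaussian lemma}
For every contraction $T\in M_d(\Cplx)$ and every $t\in(0,1]$,
\begin{equation*}
    \Bigl\|LTL^*-\frac1{4t}\sum_{j=0}^3i^{-j}\,\Gamma(i^jtT)\Bigr\|\leq t^2.
\end{equation*}
\end{lem}
\begin{proof}
By Theorem \ref{chaos}, the second operator acts on $H_{p,q}$ as $t^{p+q-1}\Gamma(T)$ if $p-q\equiv1\pmod4$, and as zero otherwise. On $H_{1,0}$ it therefore agrees with $LTL^*$. The operator $LTL^*$ vanishes on all other summands, and every other pair with $p-q\equiv1\pmod4$ has $p+q\geq3$. The summands are invariant and orthogonal, so the estimate follows.
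\end{proof}

\begin{lem}\label{stochastic lemma}
Let $d\geq1$ and $\eta\in(0,1)$. There are a finite set $\Omega$ and an isometry $W:\Cplx^d\to\ell_2(\Omega)$ with the following property. For every contraction $T\in M_d(\Cplx)$ and every $t\in(0,1]$, there are doubly stochastic matrices $B_0,\ldots,B_3$ on $\Omega$ such that
\begin{equation*}
    \Bigl\|WTW^*-\frac1{4t}\sum_{j=0}^3i^{-j}B_j\Bigr\|\leq2\eta+t^2.
\end{equation*}
\end{lem}
\begin{proof}
Cut each of the $2d$ real coordinate axes into $2^l$ intervals of equal Gaussian measure, and let $\Omega$ be the resulting partition of $\Cplx^d$. Every cell has measure $|\Omega|^{-1}$. Define a contraction $R:L_2(\gamma)\to\ell_2(\Omega)$ by
\begin{equation*}
    (Rf)(\omega)=|\Omega|^{1/2}\int_\omega f\,d\gamma.
\end{equation*}
Then $R^*R$ is the conditional expectation given by $\Omega$, and it tends strongly to $1$ as $l\to\infty$. Since $L$ has finite rank, we may fix $l$ with $\|R^*RL-L\|\leq\eta$. All singular values of $RL$ then lie in $[1-\eta,1]$. Hence the polar part $W$ of $RL$ is an isometry with $\|W-RL\|\leq\eta$, and
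\begin{equation*}
    \|WTW^*-RLTL^*R^*\|\leq2\eta
\end{equation*}
for every contraction $T$.

Put $B_j=R\,\Gamma(i^jtT)R^*$. Its entries are
\begin{equation*}
    B_j(\omega,\omega')=|\Omega|\int_\omega\Gamma(i^jtT)\chi_{\omega'}\,d\gamma\geq0.
\end{equation*}
The rows sum to $1$ because Mehler operators preserve constants. The columns sum to $1$ because they preserve integrals. It remains to multiply the operator in Lemma \ref{gaussian lemma} by $R$ on the left and by $R^*$ on the right.
\end{proof}

\begin{lem}\label{sparse lemma}
Let $\Omega$ be a finite set and let $\eta>0$. There are a finite set $X$ and an isometry $J:\ell_2(\Omega)\to\ell_2(X)$ with the following property. For every doubly stochastic matrix $B$ on $\Omega$ and every $r\geq1$, there is a $6^{2r}$-sparse matrix $S$ on $X$ such that
\begin{equation*}
    \|JBJ^*-S\|\leq\eta+2\lambda^r.
\end{equation*}
\end{lem}
\begin{proof}
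Choose $F\in\mathcal{F}$ with $m=|F|\geq|\Omega|!/\eta$. Put $X=\Omega\times F$ and $J\xi=\xi\otimes m^{-1/2}\chi_F$, so that $JJ^*=1\otimes E_F$.

By Birkhoff's theorem, $B$ is a convex combination $\sum_\pi c_\pi\pi$ of permutations of $\Omega$. Choose integers $m_\pi\geq0$ with sum $m$ and with $|m_\pi-mc_\pi|\leq1$. Let $(\pi_f)_{f\in F}$ be a list in which each $\pi$ occurs $m_\pi$ times, and define a permutation of $X$ by $\sigma(\omega,f)=(\pi_f\omega,f)$. Then
\begin{equation*}
    J^*\sigma J=\frac1m\sum_\pi m_\pi\pi,\qquad\|B-J^*\sigma J\|\leq\frac{|\Omega|!}{m}\leq\eta.
\end{equation*}
So $JBJ^*$ is within $\eta$ of $(1\otimes E_F)\sigma(1\otimes E_F)$. By \eqref{expander powers}, the latter is within $2\lambda^r$ of
\begin{equation*}
    S=(1\otimes A_F^r)\,\sigma\,(1\otimes A_F^r),
\end{equation*}
and $S$ is $6^{2r}$-sparse.
\end{proof}

Now let $(d_n)_{n\geq1}$ be any sequence of positive integers. Put $H=\bigoplus_n\Cplx^{d_n}$ and $\D=\prod_nM_{d_n}(\Cplx)\subset\Lc(H)$.

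\begin{thm}\label{corner theorem}
There are finite sets $X_n$ and isometries $V_n:\Cplx^{d_n}\to\ell_2(X_n)$ such that the following statements hold for $X=\bigsqcup_nX_n$ and $V=\bigoplus_nV_n$.
\begin{enumerate}
\item\label{uniform} For every $\varepsilon>0$ there is $k$ such that, for every contraction $T\in\D$, some $k$-sparse operator $S\in\prod_n\Lc(\ell_2(X_n))$ satisfies $\|VTV^*-S\|\leq\varepsilon$.
\item\label{corner} Let $\E$ be the coarse structure consisting of all sparse subsets of $\bigsqcup_n(X_n\times X_n)$. Then $P=VV^*$ belongs to $C^*_u(X,\E)$, and $T\mapsto VTV^*$ is a $*$-isomorphism of $\D$ onto $PC^*_u(X,\E)P$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\eta_n=2^{-n}$. Apply Lemma \ref{stochastic lemma} to $d_n$ and $\eta_n$ to obtain $\Omega_n$ and $W_n$. Apply Lemma \ref{sparse lemma} to $\Omega_n$ and $\eta_n$ to obtain $X_n$ and $J_n$. Set $V_n=J_nW_n$. For every contraction $T_n\in M_{d_n}(\Cplx)$, every $t\in(0,1]$ and every $r\geq1$, the two lemmas give a $(4\cdot6^{2r})$-sparse matrix $S_n$ with
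\begin{equation}\label{main estimate}
    \|V_nT_nV_n^*-S_n\|\leq t^2+\frac{2\lambda^r}{t}+\Bigl(2+\frac1t\Bigr)\eta_n.
\end{equation}
Given $\varepsilon$, choose first $t$, then $r$, and then $n_0$, so that each of the three terms in \eqref{main estimate} is at most $\varepsilon/3$ when $n\geq n_0$. For $n<n_0$ take $S_n=V_nT_nV_n^*$. The operator $S=\bigoplus_nS_n$ is bounded and within $\varepsilon$ of $VTV^*$. It is $k$-sparse with
\begin{equation*}
    k=\max\{4\cdot6^{2r},|X_1|,\ldots,|X_{n_0}|\},
\end{equation*}
and this number does not depend on $T$. This proves \eqref{uniform}.

By \eqref{uniform}, the algebra $C^*_u(X,\E)$ contains $V\D V^*$, and in particular it contains $P$. Conversely, every $S\in C^*_u(X,\E)$ is block diagonal. Hence $V^*SV\in\D$ and $PSP\in V\D V^*$. This proves \eqref{corner}.
\end{proof}

\begin{rem}
The permutation $\sigma$ in Lemma \ref{sparse lemma} depends on $B$, so the support of $S$ in Theorem \ref{corner theorem} varies with $T$. By Ozawa's theorem, no countable family of sparse supports can suffice when $d_n=n$.
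\end{rem}

\section{Von Neumann algebras inside uniform Roe algebras}

We now show that Theorem \ref{corner theorem} accounts for all von Neumann algebras which can occur. For metric spaces this necessity statement is proved in \cite{BBFVW}. As there, the plan is to reduce to a normal embedding of a diffuse abelian algebra and then to use Baire's theorem to obtain uniform approximations.

\begin{lem}\label{diffuse lemma}
Let $X$ be countable. Then $\Sc(X)$ contains no nonzero weakly closed abelian $*$-subalgebra of $\Lc(\ell_2(X))$ which is diffuse.
\end{lem}
\begin{proof}
Suppose that $\A$ is such an algebra, with unit $q$. Its unitary group is a Polish space in the strong operator topology. Let $\mathcal{U}_k$ be the set of unitaries $u\in\A$ for which there is a $k$-sparse $S$ with $\|u-S\|\leq1/4$. The $k$-sparse operators of norm at most $2$ form a weakly compact set, and the norm is weakly lower semicontinuous. Hence each $\mathcal{U}_k$ is closed. These sets cover the unitary group, so some $\mathcal{U}_k$ has an interior point $u_0$.

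If $p\in\A$ is a projection and $w$ is a unitary of $\A p$, then
\begin{equation*}
    \|(u_0(q-p)+w-u_0)\xi\|\leq2\|p\xi\|,\qquad\xi\in\ell_2(X).
\end{equation*}
Since $\A$ is diffuse, we can therefore choose $p\neq0$ such that $u_0(q-p)+w\in\mathcal{U}_k$ for all such $w$. Apply this to $w$ and to $-w$, and take half the difference. We find that every unitary $w$ of $\A p$ is within $1/4$ of a $2k$-sparse operator $S_w$.

Fix a unit vector $\xi$ in the range of $p$. Choose a finitely supported $\xi_0$ with $\|\xi_0\|\leq1$ and $\|\xi-\xi_0\|\leq1/4$, and let $s$ be the size of its support. Then $\|w\xi-S_w\xi_0\|\leq1/2$, and $S_w\xi_0$ is supported on at most $2ks$ points. These points carry at least $3/4$ of the squared norm of the unit vector $w\xi$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{fourth moment}
    \sum_{x\in X}|(w\xi)(x)|^4\geq\frac{(3/4)^2}{2ks}\geq\frac1{4ks}.
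\end{equation}

On the other hand, for any $N$ we can split $p$ into orthogonal projections $p_1,\ldots,p_N\in\A$ with $\|p_j\xi\|^2=1/N$. Put $a_x=\sum_j|(p_j\xi)(x)|^2$. Then $\sum_xa_x=1$, and Bessel's inequality gives $a_x\leq1/N$. Let $w=\sum_j\zeta_jp_j$, where the $\zeta_j$ are independent and uniformly distributed on the unit circle. Then
\begin{equation*}
    \mathbb{E}\sum_{x\in X}|(w\xi)(x)|^4\leq2\sum_{x\in X}a_x^2\leq\frac2N.
\end{equation*}
For $N>8ks$ this contradicts \eqref{fourth moment}.
\end{proof}

\begin{thm}\label{classification}
For a von Neumann algebra $\M$, the following are equivalent.
\begin{enumerate}
\item\label{class a} $\M$ embeds into the uniform Roe algebra of a countable uniformly locally finite coarse space.
\item\label{class b} $\M$ is isomorphic to a corner of such an algebra.
\item\label{class c} $\M$ is a finite or countably infinite product of matrix algebras.
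\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{corner theorem} shows that \eqref{class c} implies \eqref{class b}, since a finite product is a corner of an infinite one. Clearly \eqref{class b} implies \eqref{class a}.

Assume \eqref{class a}, so that there is an embedding $\theta:\M\to\Sc(X)$ with $X$ countable. As $\ell_2(X)$ is separable, every orthogonal family of nonzero projections in $\M$ is countable. So if \eqref{class c} fails, then $\M$ has a nonzero direct summand which either has no minimal projections or is an infinite-dimensional factor of type I. In both cases $\M$ contains a nonzero diffuse abelian von Neumann algebra $\A$, possibly with a different unit.

Write $\theta|_\A=\theta_{\mathrm n}\oplus\theta_{\mathrm s}$ as the sum of its normal and singular parts. Let $\varphi$ be a faithful normal state on $\Lc(\ell_2(X))$. The positive functional $\varphi\circ\theta_{\mathrm s}$ is singular, so it vanishes on some nonzero projection $p\in\A$ \cite[Theorem III.3.8]{Takesaki}. Hence $\theta_{\mathrm s}(p)=0$, and $\theta$ is normal and injective on $\A p$. The algebra $\theta(\A p)$ is then weakly closed, abelian and diffuse, contrary to Lemma \ref{diffuse lemma}.
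\end{proof}

\section{Universality in the metric examples}

A separable algebra needs only countably many of the supports in Theorem \ref{corner theorem}, and these can be accommodated in graphs of bounded degree. Given a sequence $(Y_n)_{n\geq1}$ of finite graphs, let $\Rc((Y_n))$ be the norm closure of the operators on $\bigoplus_n\ell_2(Y_n)$ of the form
\begin{equation*}
    K+\bigoplus_nS_n,
\end{equation*}
where $K$ is compact and the matrices $S_n$ have uniformly bounded norms and propagations. Both of our examples rely on the following lemma.

\begin{lem}\label{graph lemma}
Every separable quasidiagonal $C^*$-algebra $\A$ embeds into $\Rc((Y_n))$ for some sequence of finite graphs $Y_n$ of degree at most $4$.
\end{lem}
\begin{proof}
Represent $\A$ as in \eqref{qd}, and take $X=\bigsqcup_nX_n$ and $V$ from Theorem \ref{corner theorem}. Since $\A$ is separable, there is a countable family of block diagonal sparse operators $S$ such that every element of $V\A V^*$ is a norm limit of operators $K+S$, with $K$ compact and $S$ in the family. By K\"onig's theorem, there are permutations $\sigma_1,\sigma_2,\ldots$ of $X$, preserving each $X_n$, such that the support of each such $S$ is covered by the graphs of finitely many $\sigma_j$.

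Let $Y_n$ have vertex set $X_n\times\{0,\ldots,n\}$. Join $(x,j)$ to $(x,j+1)$ for $0\leq j<n$. Join $(x,j)$ to $(\sigma_jx,j)$ for $1\leq j\leq n$, whenever $\sigma_jx\neq x$. All degrees are at most $4$, and
\begin{equation*}
    d\bigl((x,0),(\sigma_jx,0)\bigr)\leq2j+1,\qquad x\in X_n,\quad j\leq n.
\end{equation*}
Let $I$ be the isometry $\delta_x\mapsto\delta_{(x,0)}$. Suppose that $S$ is supported on the graphs of $\sigma_1,\ldots,\sigma_r$. Then the $n$-th block of $ISI^*$ has propagation at most $2r+1$ for all $n\geq r$, and the remaining blocks form an operator of finite rank. Hence $a\mapsto IVaV^*I^*$ embeds $\A$ into $\Rc((Y_n))$.
\end{proof}

We next define a graph $Y$ which does not depend on $\A$. Take the disjoint union of countably infinitely many copies of every finite graph of degree at most $4$. Enumerate its vertices as $y_0,y_1,\ldots$, and join $y_l$ to $y_{l+1}$ for every $l$. The resulting graph $Y$ is connected and has degree at most $6$. Any sequence $(Y_n)$ as in Lemma \ref{graph lemma} can be realised by disjoint subgraphs of $Y$, and extension by zero then gives an embedding
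\begin{equation}\label{into Y}
    \Rc((Y_n))\longrightarrow C^*_u(Y).
\end{equation}

\subsection{A universal graph}
To obtain unital embeddings we enlarge $Y$ so that an Eilenberg swindle becomes available. Let $Z=Y\times\Ntrl$, and fix a bijection $\beta:Z\to\Ntrl$. Ignoring loops and repetitions, join
\begin{enumerate}
\item $(y,l)$ to $(y',l)$ whenever $y$ and $y'$ are adjacent in $Y$;
\item $(y,l)$ to $(y,2l)$ and to $(y,2l+1)$;
\item each $z\in Z$ to $(y_0,\beta(z))$.
\end{enumerate}
Then $Z$ is a connected graph of degree at most $11$.

Let $s_0,s_1$ be the isometries on $\ell_2(\Ntrl)$ given by $s_j\delta_l=\delta_{2l+j}$. They generate $\Oc_2$. The first two kinds of edges show that
\begin{equation*}
    C^*_u(Y)\otimes_{\min}\Oc_2\subset C^*_u(Z).
\end{equation*}
The third kind shows that the isometry $b:\delta_z\mapsto\delta_{(y_0,\beta(z))}$ belongs to $C^*_u(Z)$. We have $bb^*=e\otimes1$, where $e$ is the projection onto $\Cplx\delta_{y_0}$.

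\begin{lem}\label{swindle}
For every nonzero projection $P\in C^*_u(Y)$, there is an isometry $U\in C^*_u(Z)$ with $UU^*=P\otimes1$.
\end{lem}
\begin{proof}
Conjugating $P$ by a unitary in $1+\Kc(\ell_2(Y))$, we may assume that $P\geq e$. Put
\begin{align*}
    w_0&=(1-P)\otimes1+P\otimes s_0,&w_1&=P\otimes s_1,\\
    v_0&=(e\otimes s_1)b,&v_1&=(P-e)\otimes1+e\otimes s_0.
\end{align*}
The Cuntz relations give $w_0^*w_1=v_0^*v_1=0$, together with
\begin{gather*}
    w_0^*w_0=v_0^*v_0=1,\qquad w_1^*w_1=v_1^*v_1=P\otimes1,\\
    w_0w_0^*+w_1w_1^*=1,\qquad v_0v_0^*+v_1v_1^*=P\otimes1.
\end{gather*}
So $U=v_0w_0^*+v_1w_1^*$ satisfies $U^*U=1$ and $UU^*=P\otimes1$.
\end{proof}

\begin{thm}\label{universal graph}
Every separable unital quasidiagonal $C^*$-algebra $\A$ embeds unitally into $C^*_u(Z)$. More generally, so does $\A\otimes_{\min}\B$ for every separable unital exact $C^*$-algebra $\B$.
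\end{thm}
\begin{proof}
Lemma \ref{graph lemma} and \eqref{into Y} give an embedding $\theta:\A\to C^*_u(Y)$. Apply Lemma \ref{swindle} to $P=\theta(1)$. Then
\begin{equation}\label{unital embedding}
    a\otimes x\longmapsto U^*(\theta(a)\otimes x)U
\end{equation}
defines a unital embedding of $\A\otimes_{\min}\Oc_2$ into $C^*_u(Z)$. The assertion follows from Theorem \ref{classical}\eqref{kirchberg}.
\end{proof}

This has a spatial consequence of Weyl--von Neumann type, in which sparse matrices take the place of diagonal ones.

\begin{cor}
Let $H$ be a separable Hilbert space. Let $\A\subset\Lc(H)$ be a separable quasidiagonal $C^*$-algebra which contains the identity and no nonzero compact operator. Then $H$ has an orthonormal basis indexed by $Z$ in which every element of $\A$ is a norm limit of operators of finite propagation.
\end{cor}
\begin{proof}
The representation $\pi$ of $\A$ given by \eqref{unital embedding} has infinite multiplicity, so its range contains no nonzero compact operator. By Theorem \ref{classical}\eqref{wvn}, some unitary from $H$ to $\ell_2(Z)$ conjugates $\A$ into $\pi(\A)+\Kc(\ell_2(Z))\subset C^*_u(Z)$.
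\end{proof}

\subsection{A universal group}
The following result is due to Osajda \cite{Osajda}.

\begin{thm}\label{osajda}
Let $(\Theta_l)$ be a sequence of finite connected graphs of uniformly bounded degree. Suppose that their girths are finite and tend to infinity, and that the ratios $\diam\Theta_l/\girth\Theta_l$ are bounded. Then there is a finitely generated group with a Cayley graph which contains an isometric copy of $\Theta_l$ for infinitely many $l$.
\end{thm}

The graphs of Lemma \ref{graph lemma} may have short cycles. To remove them, we replace each vertex by an expander.

\begin{defi}
An inflation of a finite graph $Q$ is a graph with vertex set $Q\times F$, where $F\in\mathcal{F}$, whose edges are as follows. Each fibre $\{y\}\times F$ carries a copy of $F$, and the fibres over any two adjacent vertices of $Q$ are joined by a perfect matching.
\end{defi}

Let $Q_l$ be the subgraph of $Y$ induced on $\{y_0,\ldots,y_l\}$. It is connected, and every finite graph of degree at most $4$ is a subgraph of $Q_l$ for all large $l$. By Lemma \ref{girth lemma} in the appendix, there are inflations $\Theta_l$ of $Q_l$ which satisfy the hypotheses of Theorem \ref{osajda}. Let $G$ be the resulting group.

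\begin{thm}\label{universal group}
Every separable quasidiagonal $C^*$-algebra embeds into $\ell_\infty(G)\rtimes_rG$.
\end{thm}
\begin{proof}
By Lemma \ref{graph lemma}, it suffices to embed $\Rc((Y_n))$ into $C^*_u(G)$ whenever the $Y_n$ have degree at most $4$. For each $n$, choose $l_n$ such that $Y_n$ is a subgraph of $Q_{l_n}$ and the Cayley graph of $G$ contains $\Theta_{l_n}=Q_{l_n}\times F_n$. The group $G$ is infinite, so we may translate these finite graphs one at a time to make them pairwise disjoint. Define an isometry
\begin{equation*}
    J:\bigoplus_n\ell_2(Y_n)\to\ell_2(G),\qquad J\delta_y=|F_n|^{-1/2}\chi_{\{y\}\times F_n},\quad y\in Y_n.
\end{equation*}
The projection $E=JJ^*$ acts as $E_{F_n}$ on each fibre over $Y_n$, and as zero elsewhere. By \eqref{expander powers}, it is within $\lambda^r$ of an operator of propagation at most $r$. Hence $E\in C^*_u(G)$.

Let $S=\bigoplus_nS_n$ be bounded, with all propagations at most $r$. For $y,y'\in Y_n$ at distance at most $r$, choose a shortest path from $y'$ to $y$. Composing the matchings along it gives a bijection from the fibre over $y'$ to the fibre over $y$. Let $u_{y,y'}$ be the corresponding partial isometry on $\ell_2(G)$, and put
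\begin{equation*}
    \widetilde{S}=\sum_n\ \sum_{\substack{y,y'\in Y_n\\d(y,y')\leq r}}S_n(y,y')\,u_{y,y'}.
\end{equation*}
This matrix has at most $4^{r+1}$ nonzero entries in each row and column, each of modulus at most $\|S\|$. It is therefore bounded. Its propagation is at most $r$, so $\widetilde{S}\in C^*_u(G)$. Since $J^*u_{y,y'}J$ is the matrix unit at $(y,y')$, we have $J^*\widetilde{S}J=S$. Thus
\begin{equation*}
    JSJ^*=E\widetilde{S}E\in C^*_u(G).
\end{equation*}
Conjugation by $J$ also takes compact operators to compact operators. It therefore embeds $\Rc((Y_n))$ into $C^*_u(G)$.
\end{proof}

\begin{cor}
Each of the algebras $C^*_u(Z)$ and $\ell_\infty(G)\rtimes_rG$ contains the cone over every separable $C^*$-algebra, and a completely isometric copy of every separable operator space.
\end{cor}
\begin{proof}
Cones are quasidiagonal by Theorem \ref{classical}\eqref{cone}, and so are their unitisations. The first assertion thus follows from Theorems \ref{universal graph} and \ref{universal group}. Every separable operator space lies in a separable $C^*$-algebra $\A$. The map sending $a\in\A$ to the function $t\mapsto ta$ is a complete isometry of $\A$ into its cone.
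\end{proof}

\section{Conclusion}

Theorem \ref{classification} settles the embedding problem for von Neumann algebras over countable uniformly locally finite coarse spaces. Theorems \ref{universal graph} and \ref{universal group} show that the stronger obstruction for metric spaces cannot be detected by any separable subalgebra of \eqref{product}.

We have not settled whether every separable $C^*$-algebra embeds into a uniform Roe algebra. Modulo compact operators, a separable algebra can always be put in block tridiagonal form, so one would need to treat operators between neighbouring blocks as well. Our sets $X_n$ grow very quickly with $d_n$, and the construction gives no sparse approximation to such operators. A positive answer along these lines would seem to require a much more economical replacement for the Gaussian space.

\appendix

\section{Inflations of large girth}

The proof below is a version of the switching argument of Erd\H{o}s and Sachs \cite{ES}.

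\begin{lem}\label{girth lemma}
There is a constant $C$ with the following property. Every finite connected graph $Q$ of degree at most $6$ has inflations $\Theta$ of arbitrarily large finite girth which are connected, have degree at most $12$, and satisfy $\diam\Theta\leq C\girth\Theta$.
\end{lem}
\begin{proof}
Let $c$ be as in Theorem \ref{expanders}, and put $c'=\min\{c,(2\log12)^{-1}\}$. For $F\in\mathcal{F}$, write
\begin{equation*}
    m=|F|,\qquad g=\lfloor c'\log m\rfloor,\qquad N=12^{g+1}\leq12\sqrt{m}.
\end{equation*}
Take any $F$ so large that $m>3N$ and $g\geq\max\{3,\diam Q\}$. All graphs below have degree at most $12$, so their balls of radius $g$ have at most $N$ vertices.

Start with the disjoint union of the fibres, which has girth at least $g$. We add the matchings one edge of $Q$ at a time, keeping the girth at least $g$. Let $F_1,F_2$ be the next two fibres to be joined. Among all partial matchings between them which keep the girth at least $g$, add one of the largest size. Distances below refer to the resulting graph.

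Suppose that $u_1\in F_1$ and $u_2\in F_2$ are unmatched. Every unmatched vertex of $F_2$ lies within distance $g$ of $u_1$, since otherwise we could join it to $u_1$. So the matching has at least $m-N>2N$ edges. At most $2N$ vertices lie within distance $g$ of $\{u_1,u_2\}$. Hence some edge $v_1v_2$ of the matching, with $v_j\in F_j$, has both ends at distance greater than $g$ from $\{u_1,u_2\}$.

Replace $v_1v_2$ by the two edges $u_1v_2$ and $v_1u_2$. A cycle of length less than $g$ in the new graph must use a new edge. Deleting the new edges from this cycle leaves one or two paths in the old graph, which avoid the edge $v_1v_2$. None of these paths can join $\{u_1,u_2\}$ to $\{v_1,v_2\}$, by the choice of $v_1v_2$. The only remaining possibility is that the cycle uses both new edges and one of the paths joins $v_1$ to $v_2$. Together with the edge $v_1v_2$, that path is a cycle of length less than $g$ in the old graph, which is impossible. So the new matching is larger and keeps the girth at least $g$. This contradiction shows that the matching was perfect.

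We thus obtain a connected inflation $\Theta$ of girth at least $g$. Its girth is finite because $F$ contains a cycle. By \eqref{expander powers}, all entries of $A_F^r$ are positive as soon as $\lambda^r<1/m$. Therefore
\begin{equation*}
    \diam\Theta\leq\diam Q+\diam F\leq g+1+\frac{\log m}{\log(1/\lambda)}\leq Cg,
\end{equation*}
where $C$ depends only on $c$ and $\lambda$.
\end{proof}

\end{document}
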